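\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\title{Geometric-Algebra Quantum-Like Algorithms:\\ Calls versus Precision in Simon's Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Magulski and Or{\l}owski \cite{MO} solved Simon's problem in geometric algebra (GA) with one oracle call, two further evaluations of the function, and amplitudes read to precision of order $2^{-n}$. We remove the further evaluations and relax the precision to order $2^{-n/2}$. With $T$ calls, $n+1$ readings of precision $2^{(T-n)/2}/64$ suffice. For algorithms that make no use of the names of the function's values, we prove that this is optimal up to a polynomial factor for every $T\le n$. The same proof shows that every bounded-error quantum algorithm needs $n-\log_2n-O(1)$ calls. The best earlier bound known to us is $n/8-O(1)$, and Simon's algorithm uses $n+2$.
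\end{abstract}

\section{Problem}\label{problem}

Let $G=\{0,1\}^n$ and $L=\{0,1\}^m$, where $n\ge3$ and $m\ge n-1$. Bit strings are added mod 2. A function $f:G\to L$ has the \emph{mask} $s\in G$ if
\begin{equation}
f(x)=f(x')\iff x+x'\in\{0,s\}.
\end{equation}
The mask $s=0$ means that $f$ is 1-to-1. We are promised that $f$ has a mask, and we have to find it.

As in \cite{AC,MO}, bit strings are coded by the basis blades of a Euclidean GA. These are orthonormal for the product $\langle\Phi,\Psi\rangle=\langle\Phi^\dagger\Psi\rangle_0$, where $\dagger$ is the reverse and $\langle\cdot\rangle_0$ is the scalar part. A blade carries a first register $A\in G$, a second register $Y\in L$ and any number of auxiliary bits. The oracle $U_f$ replaces $Y$ by $Y+f(A)$.

If amplitudes can be inspected exactly, even unstructured search takes one call \cite{Paw}. We therefore count precision as well as calls. This requires a fixed scale, so we keep multivectors of length one. A \emph{preparation with $T$ calls} starts from the scalar 1 and produces
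\begin{equation}\label{prep}
\Psi(f)=Q_TU_f\cdots Q_1U_fQ_0\,1,
\end{equation}
where the $Q_t$ are arbitrary orthogonal maps of the algebra, independent of $f$. Linear gates of norm at most one are covered too, since they are blocks of orthogonal maps. Every copy of an oracle output costs a call.

A \emph{reading of precision $\varepsilon$} returns, with an arbitrary error of size at most $\varepsilon$, the number
\begin{equation}\label{reading}
r(f)=\langle\Psi(f),\cA\Psi(f)\rangle,
\end{equation}
where $\cA$ is a self-adjoint map of our choice with $\|\cA\|\le1$. A reading does not disturb $\Psi(f)$. A squared amplitude is a reading. So is a signed amplitude, after we add a reference component which the oracle leaves fixed (one with equal coefficients for all $Y$).

Let $\bar r_s$ be the mean of $r(f)$ over all functions with mask $s$. We call an algorithm \emph{label-free} if it remains correct when every $r(f)$ is replaced by $\bar r_s$, with $s$ the mask of $f$. This holds automatically when the readings depend only on the mask. It is the case for our algorithms, and for the quantity tested in \cite{MO}, namely the size of the amplitudes at blades with a given first register.

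The algorithm of \cite{MO} tells apart amplitudes of size $0$, $1$ and $2$ in a multivector of length at least $2^n$. On our scale it needs precision of order $2^{-n}$. It then obtains the first bit of $s$ from two ordinary evaluations of $f$.

\section{Quantum Solution}\label{quantum}

A quantum algorithm is a preparation (\ref{prep}) with unitary $Q_t$, followed by a single measurement. One call in Simon's algorithm \cite{Sim} gives a uniformly random $p\in G$ with $p\cdot s=0$. A fixed $x\notin\{0,s\}$ is orthogonal to $n+2$ such samples with probability $2^{-n-2}$. Hence $n+2$ calls determine $s$ with error probability below $1/4$.

Koiran, Nesme and Portier \cite{KNP} proved that $n/8-O(1)$ calls are necessary. Recent work on hidden subgroups still relies on their theorem \cite{LCEB}, and we know of no published improvement of the constant $1/8$. In Sec.~\ref{lower} we raise it to 1.

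Readings are closely related to statistical queries \cite{Kea}, which Blum and Yang \cite{BY} used to study Simon's algorithm on ensemble computers. Arunachalam, Havl\'{\i}\v{c}ek and Schatzki \cite{AHS} showed that $\Omega(\varepsilon^22^n)$ such queries are needed when each is made on one coset state. Feldman and Ghazi \cite{FG} gave lower bounds for learning hyperplanes from queries on several independent classical samples. In these works the state or distribution is given in advance. In (\ref{prep}) it is arbitrary, and later calls may build on earlier ones or undo them.

\section{GA formulation}\label{ga}

Assume first that $n$ is even. We use orthonormal vectors $e_0,e_1,\ldots,e_{n+m}$, one more than in \cite{MO}, and put
\begin{equation}
g_i=e_0e_i,\qquad g_X=g_1^{X_1}\cdots g_n^{X_n},\qquad h_Y=e_{n+1}^{Y_1}\cdots e_{n+m}^{Y_m}.
\end{equation}
Up to a sign depending only on $X$, the product $g_Xh_Y$ is a basis blade with registers $X$ and $Y$. Therefore $U_f\,g_Ah_Y=g_Ah_{Y+f(A)}$. The $g_i$ anticommute and $g_i^2=-1$, so
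\begin{equation}\label{prod}
g_Xg_Z=(-1)^{\beta(X,Z)}g_{X+Z},\qquad \beta(X,Z)=\sum_{i\ge j}X_iZ_j \pmod 2.
\end{equation}
The matrix of $\beta$ is triangular with unit diagonal, hence invertible. The corresponding form in \cite{MO} has zero diagonal, which is why one bit of the mask is left over there.

Take the rotor
\begin{equation}
E=\frac{1+g_1}{\sqrt2}\cdots\frac{1+g_n}{\sqrt2}=2^{-n/2}\sum_{A\in G}g_A .
\end{equation}
Since $E^\dagger E=1$, left multiplications by $E$ and $E^\dagger$ are orthogonal. One call prepares
\begin{equation}\label{psi}
\Psi=E^\dagger\,U_fE=\sum_{X,Y}\Psi_{X,Y}\,g_Xh_Y .
\end{equation}
From (\ref{prod}) and $g_B^\dagger=g_B^{-1}$ we get $g_{A+X}^\dagger g_A=(-1)^{\beta(A+X,X)}g_X$. Writing $q(X)=\beta(X,X)$, we have
\begin{equation}
\Psi_{X,Y}=2^{-n}(-1)^{q(X)}\sum_{A:\,f(A)=Y}(-1)^{\beta(A,X)}.
\end{equation}
For $s=0$ there are $2^n$ non-empty sums, each with one term. For $s\neq0$ there are $2^{n-1}$, each of absolute value $1+(-1)^{\beta(s,X)}$. In both cases
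\begin{equation}\label{weight}
\sum_Y\Psi_{X,Y}^2=\begin{cases}1/|W|&\text{if }X\in W,\\ 0&\text{otherwise,}\end{cases}
\qquad W=\{X:\beta(s,X)=0\}.
\end{equation}

Each of these weights is at most $2^{1-n}$. To obtain a larger signal we add them with signs given by a quadratic form, the standard example of a bent function \cite{Rot}. The algebra supplies such a form, because $g_X^2=(-1)^{q(X)}$. Let
\begin{equation}
\omega(X,Z)=\beta(X,Z)+\beta(Z,X)=\sum_{i\ne j}X_iZ_j,\qquad q_z(X)=q(X)+\omega(z,X).
\end{equation}
Then $q_z(X+Z)=q_z(X)+q_z(Z)+\omega(X,Z)$. The form $\omega$ is alternating. For even $n$ its matrix squares to the identity mod 2, so $\omega$ is non-degenerate. We read
\begin{equation}\label{rz}
r_z=\sum_{X,Y}(-1)^{q_z(X)}\Psi_{X,Y}^2=\frac1{|W|}\sum_{X\in W}(-1)^{q_z(X)} .
\end{equation}

For a subspace $V\subseteq G$, let $\rad V$ consist of the vectors of $V$ that are $\omega$-orthogonal to all of $V$. Then
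\begin{equation}\label{gauss}
\Big(\sum_{X\in V}(-1)^{q_z(X)}\Big)^2=\sum_{Z\in V}(-1)^{q_z(Z)}\sum_{X\in V}(-1)^{\omega(X,Z)}=|V|\sum_{Z\in\rad V}(-1)^{q_z(Z)} .
\end{equation}
Let $v$ be the unique vector with $\omega(v,X)=\beta(s,X)$ for all $X$. It is zero exactly when $s=0$. It lies in $W$ because $\omega(v,v)=0$, and so $\rad W=\{0,v\}$. By (\ref{gauss}),
\begin{equation}\label{three}
|r_z|=\begin{cases}
2^{-n/2}&\text{if }s=0,\\
2^{1-n/2}&\text{if }s\ne0\text{ and }q_z(v)=0,\\
0&\text{if }s\neq 0\text{ and }q_z(v)=1.
\end{cases}
\end{equation}
In every case $r_z$ vanishes exactly when $q_z(v)=q(v)+\beta(s,z)$ equals 1.

Now let $z_0=0$. For $1\le i<n$ let $z_i$ have ones in positions $i$ and $i+1$ only, and let $z_n$ have a one in position $n$ only. Then $\beta(s,z_i)=s_i$ for $1\le i\le n$. Put $t_i=1$ if $r_{z_i}=0$, and $t_i=0$ otherwise. We obtain
\begin{equation}\label{decode}
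s_i=t_0+t_i\pmod 2,\qquad i=1,\ldots,n.
\end{equation}
This includes the first bit and the 1-to-1 case.

For odd $n$ we apply the method to $f'(A,c)=(f(A),c)$, where $c$ is one more bit. Its mask is $(s,0)$, one call of $f'$ costs one call of $f$, and only $t_0,\ldots,t_n$ are needed. For either parity of $n$ a non-zero reading has size at least $2^{-(n+1)/2}$. We have proved the following.

\begin{result}\label{one}
One call and $n+1$ readings of precision $2^{-n/2}/4$ determine the mask with certainty.
\end{result}

The gain survives if only individual amplitudes may be inspected, as in \cite{MO}. The map $\mathcal C\Phi=E^\dagger U_f(E\Phi)$ is an orthogonal involution. Let $\cA_i$ multiply $g_Xh_Y$ by $(-1)^{q_{z_i}(X)}$, and let $d_0,\ldots,d_n$ be auxiliary basis vectors. Two calls prepare
\begin{equation}
\frac1{\sqrt{n+1}}\sum_{i=0}^n(\mathcal C\cA_i\mathcal C\,1)\,d_i ,
\end{equation}
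in which the amplitude of $d_i$ is $r_{z_i}/\sqrt{n+1}$. Thus $f$ is used twice instead of three times, and the non-zero amplitudes to be detected are of order $2^{-n/2}/\sqrt n$ instead of $2^{-n}$.

\section{Several Calls}\label{several}

Let $n$ and $T$ be even, with $2\le T\le n-2$. Using $T$ calls and $T$ disjoint sets of basis vectors, we prepare the geometric product of $T$ copies of (\ref{psi}). By (\ref{weight}), its squared amplitudes give the uniform distribution on $W^T$ to the tuple $\mathbf X=(X^1,\ldots,X^T)$ of first registers.

Call $\mathbf X$ \emph{regular} if the matrix $\omega(X^i,X^j)$ is invertible mod 2. For $c\in\{0,1\}^T$ write $c\mathbf X=\sum_jc_jX^j$. For regular $\mathbf X$ put
\begin{equation}
\alpha_z(\mathbf X)=2^{-T/2-1}\sum_{c\ne0}(-1)^{q_z(c\mathbf X)},
\end{equation}
and put $\alpha_z(\mathbf X)=0$ otherwise. A regular tuple is a basis of a subspace with zero radical. By (\ref{gauss}) the sum over all $c$, including $0$, is $\pm2^{T/2}$, so $|\alpha_z|\le1$. The sign is given by the Arf invariant of $q_z$ on that subspace and is computable in polynomial time from a symplectic basis. We read $\rho_z$, the mean of $\alpha_z$ over $W^T$.

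Every vector of $W\setminus\rad W$ is the first member of a symplectic basis of a complement of $\rad W$. Hence the linear automorphisms of $W$ that preserve $\omega$ act transitively on $W\setminus\rad W$. They also preserve regularity. For fixed $c\ne0$ and a uniformly random regular tuple, $c\mathbf X$ is therefore uniform on $W\setminus\rad W$. It follows that
\begin{equation}\label{rho}
\rho_z=\pi\,2^{-T/2-1}(2^T-1)\,\mu_z,
\end{equation}
where $\pi$ is the fraction of regular tuples in $W^T$, and $\mu_z$ is the mean of $(-1)^{q_z}$ over $W\setminus\rad W$. Removing the radical from the sums behind (\ref{three}) gives, in the same three cases,
\begin{equation}
\mu_z=\frac{\pm2^{n/2}-1}{2^n-1},\qquad \mu_z=\frac{\pm2^{n/2}-2}{2^{n-1}-2},\qquad \mu_z=0 .
\end{equation}
In the first two cases $|\mu_z|\ge1/(2^{n/2}+1)\ge\frac45\,2^{-n/2}$, since $n\ge4$.

It remains to bound $\pi$. Regularity depends only on the images in $W/\rad W$, a non-degenerate space of dimension $2h\ge n-2$. Put $T=2\tau$, so that $\tau\le h$. The number of sequences of $\tau$ mutually orthogonal pairs $(X,Z)$ with $\omega(X,Z)=1$ in this space is
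\begin{equation}
N(h)=\prod_{j=0}^{\tau-1}\tfrac12\,(4^{h-j}-1)\,4^{h-j}.
\end{equation}
So it has $N(h)/N(\tau)\ge2^{T(2h-T)}$ non-degenerate subspaces of dimension $T$. Each has $2^{T^2}\prod_{i=1}^T(1-2^{-i})>2^{T^2}/4$ ordered bases. There are $2^{2hT}$ tuples in all, and hence $\pi>1/4$.

By (\ref{rho}), $\rho_z=0$ when $q_z(v)=1$. Otherwise
\begin{equation}\label{signal}
|\rho_z|\ge\tfrac14\cdot\tfrac38\cdot\tfrac45\,2^{(T-n)/2}=\tfrac3{40}\,2^{(T-n)/2}.
\end{equation}
Thus (\ref{decode}) holds with $\rho_{z_i}$ in place of $r_{z_i}$.

For arbitrary $n\geq3$ and $2\le T\le n$, pad $n$ to an even $n'\le n+1$ as before, and use the largest even $T'\le\min(T,n'-2)$. Then $T'\geq2$ and $T'-n'\ge T-n-2$. A non-zero reading therefore has size at least $\frac3{80}2^{(T-n)/2}$, which exceeds $2\cdot2^{(T-n)/2}/64$. The case $T=1$ follows from Result~\ref{one}.

\begin{result}\label{upper}
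For every $1\le T\le n$, at most $T$ calls and $n+1$ readings of precision $2^{(T-n)/2}/64$ determine the mask with certainty. The readings are fixed in advance, are taken on one multivector, and depend only on the mask.
\end{result}

These multivectors have exponentially many coefficients, like the one in \cite{MO}. We make no claim of efficiency on an ordinary computer.

\section{Lower Bound}\label{lower}

Fix any preparation with $T\ge1$ calls, real or complex, and any reading $r$. Let $\bar r$ be the mean of $r(f)$ over \emph{all} functions $G\to L$. For a non-empty set $S\subseteq G\setminus\{0\}$ put
\begin{equation}
\Delta=\sqrt{T\,2^T/|S|}.
\end{equation}
We shall show that the mean of $\bar r_s$ over $S$ is within $O(\Delta)$ of $\bar r$. At first we work with $\tilde r_s$, the mean of $r(f)$ over all $f$ with $f(x)=f(x+s)$, where different pairs $\{x,x+s\}$ may share a value.

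We record the dependence on $f$ in the Fourier basis, following Zhandry \cite{Zh19}, and add up errors call by call, as in \cite{BBBV}. The record is kept in a space of bosons. Bosonic records with position and momentum bases were used for a different oracle by Bostanci, Haferkamp, Nirkhe and Zhandry \cite{BHNZ}.

\medskip\noindent\emph{The record.}
Let $\cF_k$ be the space of symmetric complex functions of $k$ pairs $(x_j,l_j)\in G\times(L\setminus\{0\})$, with the $\ell^2$ norm. Let $\cF=\bigoplus_k\cF_k$ and $\Omega=1\in\cF_0$. For $l\ne0$ and $\eta\in\cF_k$ define
\begin{equation}\label{create}
a^*_{x,l}\,\eta=\sqrt{k+1}\,\Sym(\delta_{x,l}\otimes\eta),
\end{equation}
where $\Sym$ is the orthogonal projection onto symmetric functions. These operators and their adjoints $a_{x,l}$ obey the canonical commutation relations, and $\sum_{x,l}\|a_{x,l}\eta\|^2=k\|\eta\|^2$.

By a \emph{site} $b=(b_l)_{l\ne0}$ we mean one of the families
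\begin{equation}
a_x=(a_{x,l})_{l\ne0},\qquad b^s_x=(b^s_{x,l})_{l\neq0},\quad\text{where } b^s_{x,l}=\frac{a_{x,l}+a_{x+s,l}}{\sqrt2},\quad s\ne0 .
\end{equation}
Both satisfy $[b_l,b_{l'}^*]=\delta_{ll'}$. We adopt the convention $b_0^*=1$. A vector is \emph{$b$-empty} if all $b_l$ with $l\neq0$ annihilate it. Let $\Pi_b$ be the orthogonal projection onto such vectors. The operator $\sum_{l\ne0}b_l^*b_l$ has non-negative integer eigenvalues, so
\begin{equation}\label{number}
\|(1-\Pi_b)\eta\|^2\le\sum_{l\ne0}\|b_l\eta\|^2 .
\end{equation}
If the vectors $\xi_l$, $l\in L$, are $b$-empty, then the $b_l^*\xi_l$ are mutually orthogonal and have norms $\|\xi_l\|$. For $y\in L$ we can therefore define a unitary operator by
\begin{equation}\label{Oby}
O_{b,y}\sum_{l\in L}b_l^*\xi_l=\sum_{l\in L}b_{l+y}^*\xi_l
\end{equation}
on such sums, and as the identity on their orthogonal complement.

Change the basis of the second register by the Hadamard transform. Then $U_f$ multiplies the basis vector $|x,y,w\rangle$ by $(-1)^{y\cdot f(x)}$, where $w$ denotes the auxiliary bits. Expand the state after $Q_t$ in characters,
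\begin{equation}
\Psi_t(f)=\sum_{u:G\to L}(-1)^{\sum_xu(x)\cdot f(x)}\,\hat\Psi_t(u),
\end{equation}
and put
\begin{equation}
\psi_t=\sum_u\hat\Psi_t(u)\otimes\prod_xa^*_{x,u(x)}\Omega .
\end{equation}
The vectors $\prod_xa^*_{x,u(x)}\Omega$ are orthonormal. On the component $|x,y,w\rangle$ a call adds $y$ to $u(x)$, which is exactly the action of $O_{a_x,y}$. Let $O$ apply $O_{a_x,y}$ on each such component. Using Parseval's identity for the last equality, we have
\begin{equation}
\psi_0=\Psi_0\otimes\Omega,\qquad\psi_t=Q_tO\psi_{t-1},\qquad\bar r=\langle\psi_T,\cA\psi_T\rangle .
\end{equation}
Here $Q_t$ and $\cA$ act on the first tensor factor. The same expansion applies to functions on the set of pairs $\{x,x+s\}$, with the sites $b_x^s$. If $O^s$ applies $O_{b^s_x,y}$ on the component $|x,y,w\rangle$, then
\begin{equation}
\psi^s_0=\psi_0,\qquad\psi^s_t=Q_tO^s\psi^s_{t-1},\qquad\tilde r_s=\langle\psi^s_T,\cA\psi^s_T\rangle .
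\end{equation}
All the $\psi_t$ and $\psi_t^s$ are unit vectors.

Only functions $u$ with at most $t-1$ non-zero values occur in $\psi_{t-1}$. So the coefficient of $|x,y,w\rangle$ in $\psi_{t-1}$ has the form
\begin{equation}\label{xi}
\xi=\sum_{l\in L}a^*_{x,l}\,\xi_l,\qquad \xi_l\text{ is $a_x$-empty},\qquad \xi_l\in\cF_{<t}=\bigoplus_{k<t}\cF_k .
\end{equation}

\medskip\noindent\emph{The error in one call.}
Let $M$ be an operator which preserves every $\cF_k$ and fixes $\Omega$, and let $b$ be a site. Suppose that for all $\eta_l\in\cF_{<t}$
\begin{equation}\label{gamma}
\Big\|\sum_{l\ne0}(Ma^*_{x,l}-b_l^*M)\eta_l\Big\|^2\le\gamma^2\sum_{l\ne0}\|\eta_l\|^2 .
\end{equation}
For $\xi$ as in (\ref{xi}) define
\begin{equation}
D_l^2=\sum_{l'\ne0}\|b_{l'}M\xi_l\|^2,\qquad D^2=\sum_{l\in L}D_l^2,\qquad\theta_l=(1-\Pi_b)M\xi_l .
\end{equation}
Then $b_{l'}\theta_l=b_{l'}M\xi_l$ for $l'\neq0$, and $\|\theta_l\|\le D_l$ by (\ref{number}). The commutation relations and the Cauchy--Schwarz inequality give
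\begin{equation}
\Big\|\sum_{l\ne0}b_l^*\theta_l\Big\|^2=\sum_{l\ne0}\|\theta_l\|^2+\sum_{l,l'\ne0}\langle b_{l'}\theta_l,b_l\theta_{l'}\rangle\le2\sum_{l\ne0}D_l^2 .
\end{equation}
Consequently the vector
\begin{equation}
M\xi-\sum_{l\in L}b_l^*\Pi_bM\xi_l=\sum_{l\ne0}(Ma^*_{x,l}-b_l^*M)\xi_l+\theta_0+\sum_{l\ne0}b_l^*\theta_l
\end{equation}
has norm at most $\gamma\|\xi\|+\sqrt3D$. The vector $O_{a_x,y}\xi$ has the same components $\xi_l$ in a different order. Hence $MO_{a_x,y}\xi$ is within the same distance of $\sum_lb^*_{l+y}\Pi_bM\xi_l$. By (\ref{Oby}) and the unitarity of $O_{b,y}$,
\begin{equation}\label{step}
\|MO_{a_x,y}\xi-O_{b,y}M\xi\|\le2\gamma\|\xi\|+2\sqrt3\,D .
\end{equation}

The operator $M$ commutes with the $Q_t$. If $(O',\psi')$ is either $(O,\psi)$ or $(O^s,\psi^s)$, induction on the number of calls gives
\begin{equation}\label{hybrid}
\|M\psi_T-\psi'_T\|\le\sum_{t=1}^T\|(MO-O'M)\psi_{t-1}\| .
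\end{equation}
We apply (\ref{step}) and (\ref{hybrid}) twice, each time using $\sum_{t\le T}\sqrt{t2^t}\le3.42\sqrt{T2^T}$.

\medskip\noindent\emph{Imposing a period.}
Let $\tau_s$ be the shift $x\mapsto x+s$ in one argument. Define $M_s$ on $\cF_k$ as $\big((1+\tau_s)/\sqrt2\big)^{\otimes k}$. It is $2^{k/2}$ times an orthogonal projection, and (\ref{create}) gives
\begin{equation}
M_sa^*_{x,l}=(b^s_{x,l})^*M_s,\qquad b^s_{x,l}M_s=M_s(a_{x,l}+a_{x+s,l}).
\end{equation}
Take $M=M_s$ and $b=b^s_x$, and write $D(s)$ for $D$. The first identity allows $\gamma=0$. The second shows that $b^s_{x,l'}M_s\xi_l=M_sa_{x+s,l'}\xi_l$, because $\xi_l$ is $a_x$-empty. Since $a_{x+s,l'}\xi_l\in\cF_{<t-1}$,
\begin{equation}
\sum_{s\ne0}D(s)^2\le2^{t-2}\sum_{l\in L}\ \sum_{s\ne0,\;l'\ne0}\|a_{x+s,l'}\xi_l\|^2\le2^{t-2}(t-1)\|\xi\|^2 .
\end{equation}
Squaring (\ref{step}) and summing over $s$ and $x,y,w$, we get
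\begin{equation}
\sum_{s\ne0}\|(M_sO-O^sM_s)\psi_{t-1}\|^2\le3t2^t .
\end{equation}
Now (\ref{hybrid}) and Minkowski's inequality yield
\begin{equation}\label{first}
\Big(\frac1{|S|}\sum_{s\in S}\|M_s\psi_T-\psi^s_T\|^2\Big)^{1/2}\le6\Delta .
\end{equation}

\medskip\noindent\emph{Averaging over the period.}
Take the Fourier transform in each argument $x_j$, with dual variables $P=(p_1,\ldots,p_k)$. Write $s\perp P$ if $s\cdot p_j=0$ for all $j$. Then $M_s$ is multiplication by $2^{k/2}$ where $s\perp P$, and by 0 elsewhere. Let
\begin{equation}
\nu(P)=|\{s\in S:s\perp P\}|,\qquad\Lambda(P)=2^k\nu(P)/|S| ,
\end{equation}
and now let $M$ be multiplication by $\sqrt\Lambda$. It is self-adjoint, fixes $\Omega$ and commutes with $\Sym$. When one more variable $p$ is added,
\begin{equation}
\Lambda(p,P)-\Lambda(P)=\frac{2^k}{|S|}\sum_{s\in S,\ s\perp P}(-1)^{p\cdot s}.
\end{equation}
By orthogonality of characters, the mean square of this difference over $p$ is $2^k\Lambda(P)/|S|$. Using $(\sqrt{\lambda'}-\sqrt\lambda)^2\le(\lambda'-\lambda)^2/\lambda$, we obtain for every $P$
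\begin{equation}\label{hell}
2^{-n}\sum_{p\in G}\Big(\sqrt{\Lambda(p,P)}-\sqrt{\Lambda(P)}\Big)^2\le\frac{2^k}{|S|}.
\end{equation}
If $\Lambda(P)=0$, the left side vanishes and the bound still holds.

Take $b=a_x$. For $\eta_l\in\cF_k$, the vector on the left of (\ref{gamma}) is $\sqrt{k+1}\,\Sym$ applied to the function
\begin{equation}
(p,l;P,l_1,\ldots,l_k)\mapsto2^{-n/2}(-1)^{p\cdot x}\Big(\sqrt{\Lambda(p,P)}-\sqrt{\Lambda(P)}\Big)\hat\eta_l(P,l_1,\ldots,l_k).
\end{equation}
By (\ref{hell}) this function has squared norm at most $2^k|S|^{-1}\sum_l\|\eta_l\|^2$. Different values of $k$ give orthogonal vectors, so (\ref{gamma}) holds with $\gamma^2=t2^{t-1}/|S|$.

Taking adjoints in (\ref{gamma}) gives $\sum_{l'\ne0}\|(a_{x,l'}M-Ma_{x,l'})\xi_l\|^2\le\gamma^2\|\xi_l\|^2$. As $a_{x,l'}\xi_l=0$, this means that $D\le\gamma\|\xi\|$. The right side of (\ref{step}) is therefore at most $4\sqrt{t2^t/|S|}\,\|\xi\|$, and (\ref{hybrid}) gives
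\begin{equation}\label{second}
\|M\psi_T-\psi_T\|\le14\Delta .
\end{equation}

To join the two estimates, define an isometry $J:\cF\to\cF\otimes\mathbb C^S$. It attaches to the component $P$ the unit vector $\nu(P)^{-1/2}\sum_{s\in S,\,s\perp P}|s\rangle$, or a fixed unit vector if $\nu(P)=0$. Then
\begin{equation}
JM\psi_T=|S|^{-1/2}\sum_{s\in S}M_s\psi_T\otimes|s\rangle .
\end{equation}
By (\ref{first}) and (\ref{second}), the unit vectors $J\psi_T$ and $|S|^{-1/2}\sum_{s\in S}\psi^s_T\otimes|s\rangle$ are at most $20\Delta$ apart. The expectation of $\cA$ is $\bar r$ in the first of them, and the mean of $\tilde r_s$ over $S$ in the second. Hence
\begin{equation}\label{forty}
\Big|\frac1{|S|}\sum_{s\in S}\tilde r_s-\bar r\Big|\le40\Delta .
\end{equation}

\medskip\noindent\emph{Restoring the promise.}
We use the following theorem of Zhandry \cite[Sec.~3.1 of the arXiv version]{Zh15}. There is an absolute constant $C_0$ such that the acceptance probabilities of a $T$-call quantum algorithm on a uniformly random function $L\to L$ and on a uniformly random permutation of $L$ differ by at most $C_0T^3/|L|$.

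Fix an injection of the set of pairs $\{x,x+s\}$ into $L$. Composing it with a random function gives the distribution that defines $\tilde r_s$. Composing it with a random permutation gives the one that defines $\bar r_s$. A call of the composition costs one call, and $(1+r)/2$ is an acceptance probability. Thus $|\bar r_s-\tilde r_s|\le2C_0T^3/2^m$. For $m\ge n$ the same argument bounds $|\bar r_0-\bar r|$. These errors are $O(\sqrt{T2^{T-n}})$, because $m\ge n-1$ and $T^3=O(\sqrt{T2^T})$. Together with (\ref{forty}) this proves the following.

\begin{result}\label{main}
There is an absolute constant $C$ such that for every preparation with $T\geq1$ calls, every reading $r$ and every non-empty $S\subseteq G\setminus\{0\}$,
\begin{equation}\label{bound}
\Big|\frac1{|S|}\sum_{s\in S}\bar r_s-\bar r\Big|\le C\sqrt{\frac{T\,2^T}{|S|}} .
\end{equation}
If $m\ge n$, then also $|\bar r_0-\bar r|\le C\sqrt{T2^{T-n}}$.
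\end{result}

\noindent\emph{Consequences.}
Consider a label-free algorithm which finds the mask with probability at least $2/3$ from $R$ readings of precision $\varepsilon$. It may be randomized and adaptive, and it may use a new preparation with at most $T$ calls for each reading. We follow the usual counting argument for statistical queries \cite{Kea}.

For a given reading, apply (\ref{bound}) to the set of $s\ne0$ with $\bar r_s>\bar r+\varepsilon$, and to the set with $\bar r_s<\bar r-\varepsilon$. Each has at most $C^2T2^T/\varepsilon^2$ elements. For every other non-zero mask, $\bar r$ is a permitted answer. Let each reading return $\bar r$ whenever this is permitted, and $\bar r_s$ otherwise.

Fix the random choices of the algorithm. All but $2RC^2T2^T/\varepsilon^2$ non-zero masks then produce the same run, namely the one in which every answer is $\bar r$. Its output is correct for at most one of them. Averaging over the random choices gives
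\begin{equation}
\tfrac23(2^n-1)\le1+2RC^2T2^T/\varepsilon^2 .
\end{equation}
For $n\ge3$ we have $\frac23(2^n-1)-1\ge2^n/3$, and we can solve for $\varepsilon$.

\begin{result}\label{opt}
A label-free algorithm which finds the mask with probability at least $2/3$, using $R$ readings and at most $T$ calls per preparation, needs precision
\begin{equation}
\varepsilon\le C\sqrt{6RT}\;2^{(T-n)/2}.
\end{equation}
\end{result}

So for $1\le T\le n$ and polynomially many readings, Result~\ref{upper} is optimal among label-free algorithms up to a polynomial factor in $\varepsilon$. The best precision satisfies
\begin{equation}
T+2\log_2(1/\varepsilon)=n\pm O(\log n).
\end{equation}
In other words, one binary digit of precision is worth two calls.

Now consider an arbitrary quantum algorithm with error probability at most $1/3$. No assumption about labels is needed here. Suppose that it finds non-zero masks, and let $r$ be the probability that the first bit of its output is 1. Then $\bar r_s\ge2/3$ if $s_1=1$, and $\bar r_s\le1/3$ if $s_1=0$ and $s\neq0$. Applying (\ref{bound}) to these two sets gives
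\begin{equation}\label{third}
\tfrac13\le2C\sqrt{T2^T/(2^{n-1}-1)} .
\end{equation}
If $m\ge n$ and the algorithm only decides whether $s=0$, let $r$ be its acceptance probability. Then (\ref{third}) follows from the two parts of Result~\ref{main} with $S=G\setminus\{0\}$. In either case $T+\log_2T\ge n-O(1)$. Combining this with Sec.~\ref{quantum}, we obtain our last result.

\begin{result}\label{quant}
The bounded-error quantum query complexity of Simon's problem lies between $n-\log_2n-O(1)$ and $n+2$. This holds for finding the mask and, when $m\ge n$, for deciding whether it is zero.
\end{result}

We do not know whether the term $\log_2n$ can be removed, or whether Result~\ref{opt} extends to algorithms that are not label-free.

\section{Explicit Examples}\label{examples}

The formulas of Sec.~\ref{ga} also hold for $n=2$. Take the last example of \cite{MO}, in which $f(00)=f(10)=10$ and $f(01)=f(11)=01$. Here
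\begin{align}
U_fE&=\tfrac12(1+g_1)(h_{10}+g_2h_{01}),\\
\Psi&=\tfrac12(1-g_2)(1-g_1)\,U_fE=\tfrac12(1-g_2)h_{10}+\tfrac12(1+g_2)h_{01}.\label{ex}
\end{align}
The first registers $00$ and $01$ have weight $1/2$ each. For $z=00,11,01$ the values of $q_z(01)$ are $1,0,1$, so the readings are $0,1,0$. Hence $(t_0,t_1,t_2)=(1,0,1)$, and (\ref{decode}) gives $s=10$ with no further evaluation of $f$.

Next let $n=4$. The sign $(-1)^{q(X)}$ is $+,-,-,+,+$ when $X$ has $0,1,2,3,4$ ones. For a 1-to-1 function $W=G$, and for the mask $0110$ we have $W=\{X:X_3=0\}$. Formula (\ref{rz}) gives Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|c|ccccc|}
\hline
$z$&$0000$&$1100$&$0110$&$0011$&$0001$\\
\hline\hline
$r_z$ for $s=0000$&$-1/4$&$1/4$&$1/4$&$1/4$&$1/4$\\
$r_z$ for $s=0110$&$-1/2$&$1/2$&$0$&$0$&$1/2$\\
\hline
\end{tabular}
\caption{Readings for $n=4$}\label{tab}
\end{table}

No reading vanishes in the first row, so all $t_i$ are 0 and $s=0000$. In the second row $(t_0,\ldots,t_4)=(0,0,1,1,0)$, so $s=0110$. For the same two functions, the normalized amplitudes inspected in \cite{MO} have sizes $1/16$ and $1/8$.

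\section{Cartan's representation}

The readings of Sec.~\ref{ga} can be written as scalar parts of geometric products, and therefore as traces. Write $\Psi=\sum_Y\Psi_Yh_Y$, where $\Psi_Y=\sum_X\Psi_{X,Y}g_X$. By (\ref{prod}), $g_z^{-1}g_Xg_z=(-1)^{\omega(z,X)}g_X$ and $\langle g_Xg_Z\rangle_0=(-1)^{q(X)}\delta_{XZ}$. Thus
\begin{equation}
r_z=\sum_Y\langle g_z^{-1}\Psi_Yg_z\Psi_Y\rangle_0 .
\end{equation}
For even $n$ and $k=1,\ldots,n/2$, represent the generators by Pauli matrices:
\begin{equation}
g_{2k-1}=i\,\sigma_1^{\otimes(n/2-k)}\otimes\sigma_3\otimes I^{\otimes(k-1)},\qquad
g_{2k}=i\,\sigma_1^{\otimes(n/2-k)}\otimes\sigma_2\otimes I^{\otimes(k-1)} .
\end{equation}
These matrices anticommute and square to $-1$, and every $g_X$ with $X\ne0$ is traceless. Hence
\begin{equation}\label{trace}
r_z=2^{-n/2}\sum_Y\Tr\big(g_z^{-1}\Psi_Yg_z\Psi_Y\big).
\end{equation}
In the example (\ref{ex}) we have $g_1=i\sigma_3$, $g_2=i\sigma_2$ and
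\begin{equation}
\Psi_{10}=\frac12\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad
\Psi_{01}=\frac12\begin{pmatrix}1&1\\-1&1\end{pmatrix}.
\end{equation}
Both matrices commute with $g_2$ and have traceless squares, so $r_{00}=r_{01}=0$. Conjugation by $g_1g_2$ exchanges them, and their product is $I/2$. So (\ref{trace}) gives $r_{11}=1$, in agreement with Sec.~\ref{examples}.

\begin{thebibliography}{99}
\bibitem{MO} T. Magulski, {\L}. Or{\l}owski, Geometric-algebra quantum-like algorithms: Simon's algorithm, arXiv:0705.4289 (2007).
\bibitem{AC} D. Aerts, M. Czachor, Cartoon computation: quantum-like computing without quantum mechanics, J. Phys. A 40, F259 (2007).
\bibitem{Paw} M. Paw{\l}owski, Superfast algorithms and the halting problem in geometric algebra, quant-ph/0611051 (2006).
\bibitem{Sim} D. R. Simon, On the power of quantum computation, SIAM J. Comput. 26, 1474 (1997).
\bibitem{KNP} P. Koiran, V. Nesme, N. Portier, A quantum lower bound for the query complexity of Simon's problem, ICALP 2005, 1287; quant-ph/0501060.
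\bibitem{LCEB} Y. Liu, J. Carrasco, J. Eisert, A. Bellante, The power of oracle access: optimal sample and query complexity of the abelian state hidden subgroup problem, arXiv:2609.35656 (2026).
\bibitem{Kea} M. Kearns, Efficient noise-tolerant learning from statistical queries, J. ACM 45, 983 (1998).
\bibitem{BY} A. Blum, K. Yang, On statistical query sampling and NMR quantum computing, quant-ph/0307071 (2003).
\bibitem{AHS} S. Arunachalam, V. Havl\'{\i}\v{c}ek, L. Schatzki, On the role of entanglement and statistics in learning, arXiv:2306.03161 (2023).
\bibitem{FG} V. Feldman, B. Ghazi, On the power of learning from $k$-wise queries, arXiv:1703.00066 (2017).
\bibitem{Rot} O. S. Rothaus, On ``bent'' functions, J. Combin. Theory A 20, 300 (1976).
\bibitem{Zh19} M. Zhandry, How to record quantum queries, and applications to quantum indifferentiability, CRYPTO 2019.
\bibitem{BBBV} C. H. Bennett, E. Bernstein, G. Brassard, U. Vazirani, Strengths and weaknesses of quantum computing, SIAM J. Comput. 26, 1510 (1997).
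\bibitem{BHNZ} J. Bostanci, J. Haferkamp, C. Nirkhe, M. Zhandry, Separating QMA from QCMA with a classical oracle, arXiv:2511.09551 (2025).
\bibitem{Zh15} M. Zhandry, A note on the quantum collision and set equality problems, Quantum Inf. Comput. 15, 557 (2015); arXiv:1312.1027.
\end{thebibliography}
\end{document}
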